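# Counting traces of regular and context-free languages with a particle filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Colnet, Meel and Mathur gave an FPRAS for the number of Mazurkiewicz traces that meet the length-$n$ slice of a regular language. We give a faster scheme and extend it to context-free and multiple context-free languages. Almost uniform sampling needs only $O(\log(1/\delta))$ runs of our basic estimator, and exactly uniform sampling takes expected polynomial time. The method also reduces the best known running times for #CFG and #DNNF by large polynomial factors. Finally, we show that under the randomized Exponential Time Hypothesis the exponent of any approximation algorithm must grow linearly with the width of the concurrent alphabet, as ours does.

## 1. Introduction

A *concurrent alphabet* is a finite alphabet $\Sigma$ with a symmetric, irreflexive independence relation. A *trace* is an equivalence class of words under swaps of adjacent independent letters. The *width* $\omega$ is the largest size of a set of pairwise independent letters. Given a language $L$ and a length $n$ in unary, let $N$ be the number of traces that meet $L\cap\Sigma^n$.

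### Previous results

**Traces.** Let $L$ be given by an NFA with $m$ states and transition set $\Delta$, over a fixed alphabet. De Colnet, Meel and Mathur [1] approximate $N$ within $1\pm\varepsilon$, with probability $1-\delta$, using
$$O\big(n^{\omega+2}m^2\log(nm)\,\varepsilon^{-2}\log(1/\delta)\big)$$
trace-membership tests. A test takes time $O(n^\omega|\Delta|)$ by the method of [2]. (It is stated as $O(n^\omega m)$ in [1], which agrees for sparse automata.) The total time is therefore
$$O\big(n^{2\omega+2}m^2|\Delta|\log(nm)\,\varepsilon^{-2}\log(1/\delta)\big).$$

Their almost uniform sampler calls this scheme $O(n\log(1/\delta))$ times on enlarged automata, with accuracy $O(1/n)$ and failure probability $O(\delta2^{-n})$. Even ignoring the enlargement, the resulting bound grows as $n^{2\omega+6}$. They ask for a faster scheme, a sampler with fewer calls, and an extension to more expressive languages. I know of no later improvement.

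**Words and circuits.** The first FPRAS for #NFA is due to Arenas, Croquevielle, Jayaram and Riveros [3]. The best bound is $O(n^2m^3\log(nm)\varepsilon^{-2}\log(1/\delta))$ [4, 5]. Meel and de Colnet [6] gave the first FPRAS for #CFG and #DNNF. It takes time $O(n^{15}|P|^{14}\varepsilon^{-4}\log(1/\delta))$, where $P$ is a depth-reduced multilinear program for the input.

**Hardness.** Exact trace counting is #P-hard for DFAs [1]. Approximation is hard for succinctly described concurrent programs [7]. Neither result shows that approximation for explicit automata must become harder as $\omega$ grows.

### New results

**Theorem 1.** Let the concurrent alphabet, together with its width $\omega$, be part of the input. Define $T$ as follows. In the last row, $N$ denotes the number of satisfying assignments.

| Input | $T$ |
|---|---|
| (a) NFA with $m$ states and transition set $\Delta$ | $n^{2\omega}\,\lvert\Sigma\rvert\, m\,\lvert\Delta\rvert$ |
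| (b) Context-free grammar in Chomsky normal form with $g$ rules | $n^{6\omega+1}g^2$ |
| (c) Binary multiple context-free grammar of fan-out $d$ with $g$ rules (see §4.3) | $n^{O(d\omega)}g^2$ |
| (d) DNNF circuit with $n$ variables and $w$ wires | $nw^2$ |

In each case one can:

1. compute in time $O(T)$ an estimator $Z$ with $\mathbb E Z=N$ and $\operatorname{Var}Z\le N^2$;
2. approximate $N$ within $1\pm\varepsilon$, with probability $1-\delta$, in time $O(T\varepsilon^{-2}\log(1/\delta))$;
3. if $N>0$, sample one of the $N$ objects within total variation distance $\delta$ of uniform, in time $O(T\log(1/\delta))$;
4. if $N>0$, sample exactly uniformly in expected time polynomial in $T$.

This answers the three questions of [1] listed above.

- Row (a) saves a factor $n^2m\log(nm)$ for counting and at least $n^6m$ for sampling.
- Rows (b) and (c) are, to my knowledge, the first approximation schemes for traces of these language classes.
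- For ordinary words, row (b) solves #CFG in time $O(n^7g^2\varepsilon^{-2}\log(1/\delta))$. This bound and row (d) are quadratic in the input size and need no depth reduction.

**Theorem 2.** The following hold even when $L$ is given by a DFA with $m$ states.

1. Assume the randomized Exponential Time Hypothesis (rETH). There are constants $c>0$ and $\omega_0$ such that, for every fixed concurrent alphabet of width $\omega\ge\omega_0$, no bounded-error algorithm approximates $N$ within a factor $2$ in time $O((n+m)^{c\omega})$.
2. Let the concurrent alphabet be part of the input, and fix $\eta\in(0,1)$. Unless $\mathrm{NP}=\mathrm{RP}$, no bounded-error polynomial-time algorithm approximates $N$ within a factor $2^{n^{1-\eta}}$.

Under rETH the optimal exponent is thus $\Theta(\omega)$. We do not determine its leading constant.

### Method and credit

Canonical derivations, and the use of a substitution argument to bound their overlaps, come from [1, 4, 6]. We combine them with fixed-size resampling, as in divide-and-conquer sequential Monte Carlo [8], run on a DAG with shared populations. The main step is a pointwise second-moment bound (Lemma 3), in the spirit of the coalescent expansion of [9]. It does not require all intermediate estimates to be accurate simultaneously.

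The sampler uses conditional particle filters [10] and a minorization in the style of [11]. The correction to exact uniformity follows [12].

### Conventions

We assume $n\ge2$, $0<\varepsilon<1$ and $0<\delta\le1/2$. Every letter, state, nonterminal and variable is assumed to occur in some transition, rule or wire. Arithmetic on rationals of polynomial bit length has unit cost, as does drawing a uniform integer of that length. Counting bit operations adds a polynomial factor.

## 2. A particle filter for set circuits

### 2.1 Definitions

A *set circuit* is a finite rooted DAG in which each gate $v$ carries a finite nonempty set $A_v$. Every gate counts as its own descendant. Two gates are *separated* if they have no common descendant. There are three kinds of gate.

- An **input gate** has no children. The size of its set is known, and the set can be sampled uniformly.
- A **product gate** has two separated children $u,u'$, and $A_v=A_u\times A_{u'}$.
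- A **union gate** has wires $e$ from children $u_e$, with parallel wires allowed. Each wire carries a map $f_e:A_{u_e}\to A_v$, and the images cover $A_v$. For each $x\in A_v$, one preimage $(e,y)$ with $f_e(y)=x$ is declared *canonical*.

An *item* is a pair $\alpha=(v,x)$ with $x\in A_v$. Its set of children $C(\alpha)$ is:

- empty, at an input gate;
- $\{(u,y),(u',y')\}$, at a product gate, where $x=(y,y')$;
- $\{(u_e,y)\}$, at a union gate, where $(e,y)$ is the canonical preimage of $x$.

Starting from $\alpha$ and repeatedly taking children gives its *derivation tree* $\mathcal D(\alpha)$, regarded as a set of items.

A *frontier* is a set of items whose gates are pairwise separated. For a frontier $F$, put $\mathcal D(F)=\bigcup_{\alpha\in F}\mathcal D(\alpha)$. Replacing an item of a frontier by its children gives another frontier.

For positive integers $s,\kappa$, the circuit is **$(s,\kappa)$-tame** if every derivation tree has at most $s$ items and, for every gate $v$ and frontier $\tau$,
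$$
\#\{x\in A_v:\tau\subseteq\mathcal D(v,x)\}\cdot\prod_{(u,y)\in\tau}|A_u|\ \le\ \kappa^{|\tau|}\,|A_v|. \tag{1}
$$

### 2.2 The algorithm

Set $k=4s\kappa$. A *run* processes the gates in a fixed order, children first. At gate $v$, define
$$Y(v,x)=\prod_{\beta\in C(v,x)}X(\beta),\qquad Z_v=\sum_{x\in A_v}Y(v,x).$$
If $Z_v=0$, put $X(v,\cdot)=0$. Otherwise draw $k$ independent *particles* $\xi_1,\dots,\xi_k$ from the distribution $Y(v,\cdot)/Z_v$, and put
$$X(v,x)=\frac{Z_v}{k}\,\#\{i:\xi_i=x\}.$$
The output is $Z=Z_o$, where $o$ is the root. We write $N=|A_o|$.

The sets $A_v$ are never listed.

- At an input gate, $Z_v=|A_v|$ and the particles are uniform.
- At a product gate, $Z_v=Z_uZ_{u'}$. A particle is a pair of independently and uniformly chosen particles of $u$ and $u'$.
- At a union gate, consider each wire $e$ and each particle $y$ of $u_e$. If $(e,y)$ is canonical, then $f_e(y)$ becomes a candidate of weight $Z_{u_e}/k$. The total weight is $Z_v$, and particles are drawn from the candidates by the alias method.

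Apart from sampling inputs, evaluating maps and testing canonicity, a run takes $O(k)$ operations per wire. In our applications every derivation, canonical or not, uses $O(n)$ gates, so all weights have polynomial bit length.

### 2.3 The moment bound

**Lemma 3.** In an $(s,\kappa)$-tame circuit, every item $\alpha=(v,x)$ satisfies
$$\mathbb E X(\alpha)=\mathbb E Y(\alpha)=1,\qquad \mathbb E[Y(\alpha)Z_v]\le2|A_v|.$$

*Proof.* Give each gate its own independent random seed. Then $X(v,\cdot)$ depends only on the seeds of descendants of $v$. The quantities $Y(v,\cdot)$ and $Z_v$ depend only on the seeds of proper descendants.

Let $\mathbb E_v$ denote expectation over the seed of $v$ alone. For items $\alpha,\alpha'$ at $v$, the moments of the multinomial distribution give
$$
\mathbb E_vX(\alpha)=Y(\alpha),\qquad
\mathbb E_v[X(\alpha)X(\alpha')]\le Y(\alpha)Y(\alpha')+\mathbf 1_{\alpha=\alpha'}\frac{Y(\alpha)Z_v}{k}. \tag{2}
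$$
The children of a product gate are separated, so their weights are independent. The first assertion follows by induction.

For the second assertion, define
$$
\gamma(v,x)=\frac{\mathbb E[Y(v,x)Z_v]}{k},\qquad
X_F=\prod_{\beta\in F}X(\beta),\qquad
\Gamma(S)=\sum_{\substack{\tau\subseteq S\\ \tau\text{ a frontier}}}\ \prod_{\beta\in\tau}\gamma(\beta).
$$
We claim that any two frontiers $F,F'$ satisfy
$$
\mathbb E[X_FX_{F'}]\le\Gamma\big(\mathcal D(F)\cap\mathcal D(F')\big). \tag{3}
$$

We prove (3) by induction on $|\mathcal D(F)|+|\mathcal D(F')|$. If both frontiers are empty, both sides equal $1$.

Otherwise let $v$ be the last gate in the processing order that carries an item of $F\cup F'$. The factors at other gates do not depend on the seed of $v$. Obtain $G,G'$ from $F,F'$ by replacing the item at $v$, if there is one, by its children.

Suppose first that $F$ and $F'$ do not share an item at $v$. Then (2) gives $\mathbb E[X_FX_{F'}]\le\mathbb E[X_GX_{G'}]$. The induction hypothesis and the monotonicity of $\Gamma$ give (3).

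Suppose instead that they share the item $\alpha$ at $v$. Put $H=F\setminus\{\alpha\}$ and $H'=F'\setminus\{\alpha\}$. Every gate of $H\cup H'$ is separated from $v$, so $Y(\alpha)Z_v$ is independent of $X_HX_{H'}$. By (2) and induction,
$$
\begin{aligned}
\mathbb E[X_FX_{F'}]
&\le\mathbb E[X_GX_{G'}]+\gamma(\alpha)\,\mathbb E[X_HX_{H'}]\\
&\le\Gamma\big(\mathcal D(G)\cap\mathcal D(G')\big)+\gamma(\alpha)\,\Gamma\big(\mathcal D(H)\cap\mathcal D(H')\big).
\end{aligned}
$$
The first term sums over frontiers in $\mathcal D(F)\cap\mathcal D(F')$ that avoid $\alpha$. Adding $\alpha$ to the frontiers of the second term gives distinct frontiers in $\mathcal D(F)\cap\mathcal D(F')$ that contain $\alpha$. This proves (3).

Now induct on the gates. Fix $\alpha=(v,x)$, and assume $\gamma(u,y)\le2|A_u|/k$ at all earlier gates $u$. In the following sums, $\tau$ ranges over the frontiers contained in $\mathcal D(\alpha)\setminus\{\alpha\}$. By (3) and then (1),
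$$
\begin{aligned}
\mathbb E[Y(\alpha)Z_v]
&=\sum_{x'\in A_v}\mathbb E\big[X_{C(\alpha)}X_{C(v,x')}\big]\\
&\le\sum_\tau\#\{x':\tau\subseteq\mathcal D(v,x')\}\prod_{(u,y)\in\tau}\frac{2|A_u|}{k}\\
&\le|A_v|\sum_\tau\Big(\frac{2\kappa}{k}\Big)^{|\tau|}
\le|A_v|\Big(1+\frac1{2s}\Big)^s<2|A_v|.\qquad\square
\end{aligned}
$$

Summing Lemma 3 over the items at the root gives $\mathbb EZ=N$ and $\mathbb EZ^2\le2N^2$. By Chebyshev's inequality, the mean of $\lceil4/\varepsilon^2\rceil$ independent runs lies in $(1\pm\varepsilon)N$ with probability at least $3/4$. The median of $O(\log(1/\delta))$ such means does so with probability at least $1-\delta$.

## 3. Sampling

For $t\in A_o$, a run *pinned to $t$* is an ordinary run with one change. For each item $(u,y)\in\mathcal D(o,t)$, one uniformly chosen particle of $u$ is set to $y$, and the other $k-1$ are drawn as usual. By induction, $Y(u,y)>0$ for all these items. In particular $Z>0$. Write $\mathbb E^t$ for expectation over a pinned run.

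**Lemma 4.** The law of the run pinned to $t$ has density $X(o,t)$ with respect to the law of an ordinary run. Consequently $\mathbb E^tZ\le2N$.

*Proof.* Let $(u,y)\in\mathcal D(o,t)$, and condition on the earlier gates. The ratio of the pinned to the ordinary probability of the particles $(\xi_1,\dots,\xi_k)$ at $u$ is
$$\frac1k\sum_{i=1}^k\frac{\mathbf 1_{\xi_i=y}}{Y(u,y)/Z_u}=\frac{X(u,y)}{Y(u,y)}.$$
At all other gates the ratio is $1$. Since $Y$ is the product of $X$ over the children, the ratios telescope to $X(o,t)$. On outcomes where some item of the tree has $X=0$, both the pinned probability and $X(o,t)$ vanish.

Finally, by (2) and Lemma 3, $\mathbb E^tZ=\mathbb E[X(o,t)Z]=\mathbb E[Y(o,t)Z]\le2N$. $\square$

Define a Markov chain on $A_o$. From state $t$:

1. Perform a run pinned to $t$, with output $Z$.
2. Perform an independent ordinary run, with weights $X'$ and output $Z'$.
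3. With probability $Z'/(Z+Z')$, move to a uniformly chosen root particle of the second run. Otherwise stay at $t$.

**Lemma 5.** From any starting state, the law after $r$ steps is within total variation distance $(3/4)^r$ of the uniform distribution $\pi$.

*Proof.* By Lemma 4, the probability of making a move and landing at $t'$ is
$$M(t,t')=(\mathbb E^t\otimes\mathbb E)\Big[\frac{X'(o,t')}{Z+Z'}\Big]
=(\mathbb E^t\otimes\mathbb E^{t'})\Big[\frac1{Z+Z'}\Big].$$
This is symmetric in $t$ and $t'$. By Jensen's inequality and Lemma 4, it is at least $1/(4N)$.

The transition matrix is $M$ plus a nonnegative diagonal matrix. It is therefore symmetric, so $\pi$ is stationary, and each row dominates $\pi/4$. Hence each step contracts total variation distance by a factor $3/4$. $\square$

**Exact sampling.** In our applications a run is described by $\operatorname{poly}(T)$ bits of particles. By listing all runs, we can compute $A_o$ and the transition matrix exactly. There is therefore an explicit $p=\operatorname{poly}(T)$ such that $N\le2^p$ and the law of the chain after $r$ steps can be computed in $2^p\operatorname{poly}(r)$ bit operations.

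Let $\mu$ be the law after $5p$ steps, and put $\theta=2^{-p}$. Lemma 5 gives
$$\mu(t)\le \frac1N+4^{-p}\le\frac{1+\theta}{N}.$$
So $\nu=((1+\theta)\pi-\mu)/\theta$ is a probability distribution. Choose $p$ large enough that $\nu$ can also be computed and sampled in expected time $2^p\operatorname{poly}(p)$.

With probability $1/(1+\theta)$, run the chain. Otherwise compute $\nu$ and sample from it. The output law is exactly $\pi$. The second branch has probability below $2^{-p}$, so the expected time is polynomial in $T$.

## 4. Proof of Theorem 1

By §§2–3, it suffices in each case to construct a tame circuit whose root set is the set to be counted, and to implement a run in time $O(T)$.

We discard gates with empty sets in one bottom-up pass, which also detects $N=0$. Any derivation supplies a starting state for the sampler. The routines below also find canonical preimages, so they compute the tree needed for a pinned run within time $O(T)$.

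### 4.1 Prefixes of traces

We use the following standard facts [13].

- Traces form a cancellative monoid.
- A trace is a labelled partial order in which events with dependent labels are comparable. Its words are the linearizations of this order.
- Factorizations $t=yz$ correspond bijectively to *ideals*, that is, downward closed sets of events.
- An ideal is determined by its letter counts.

Put $K=n^{\omega-1}$.

**Lemma 6.** A trace of length at most $n$ has at most $K$ ideals of any given size, and at most $K$ ideals containing any given maximal event.

*Proof.* The empty trace is trivial. Otherwise, antichains have size at most $\omega$, so Dilworth's theorem partitions the events into at most $\omega$ nonempty chains. An ideal is determined by the sizes of its intersections with these chains.

In either case of the lemma, one of these sizes is redundant. In the first case it follows from the total. In the second, the ideal contains the entire chain of the given maximal event. Each other chain has at most $n-1$ events, giving at most $n$ choices. $\square$

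Consequently, such a trace has at most $K^j$ factorizations into $j+1$ factors of prescribed lengths. It has at most $nK+1$ ideals in all.

### 4.2 Automata

**The circuit.** The gate $(q,\ell)$ carries the traces of the length-$\ell$ words that lead from the initial state $q_0$ to $q$. The gate $(q_0,0)$ is an input gate. A transition $(p,a,q)$ gives a wire from $(p,\ell-1)$ to $(q,\ell)$ with map $y\mapsto ya$. The root has inclusion wires from the gates $(q,n)$ with $q$ final.

All maps are injective. Fix an order on transitions and on final states, and declare canonical the preimage on the first possible wire.

**Tameness.** Derivation trees are paths with at most $n+2$ items, so it suffices to check (1) for $\tau=\{(u,y)\}$. If $(u,y)\in\mathcal D(v,x)$, then $x=yz$, where $z$ is the trace of a path from $u$ to $v$. Hence $y'z\in A_v$ for every $y'\in A_u$.

The map $(x,y')\mapsto y'z$ is at most $K$-to-one. Indeed, the image has at most $K$ factorizations with these lengths, and a factorization determines $y'$ and $x=yz$. The circuit is therefore $(n+2,K)$-tame, and $k=O(n^\omega)$.

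**Canonicity tests.** We make the membership algorithm of [2] incremental. Each particle $y$ has a diagram with one record for each prefix $z$ of $y$. The record stores:

- the set $R(z)$ of states reached by words of $z$;
- a $b$-pointer to the record of $z'$ whenever $z=z'b$ for a letter $b$.

There are at most $\omega$ pointers per record. Stored values never change, so diagrams can share records.

To extend the diagram from $y$ to $ya$, we need only add the prefixes containing the new event. By Lemma 6 there are at most $K$ of them. They are the traces $za$ with $y=zz'$ and every letter of $z'$ independent of $a$. These $z$ are exactly the records reachable from $y$ along pointers whose letters are independent of $a$.

The new record $za$ has an $a$-pointer to $z$. It has a $b$-pointer to $z''a$ whenever $b$ is independent of $a$ and $z$ has a $b$-pointer to $z''$. It has no other pointers. We fill in the new records in order of length, using
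$$R(x)=\{q:\ (p,b,q)\in\Delta,\ x=x'b,\ p\in R(x')\text{ for some }p,b,x'\}.$$
Each record takes one scan of $\Delta$. For $x=ya$, the same scan finds the first witnessing transition for every $q$. This settles all canonicity tests for $y$ on $a$-transitions. Tests at the root are read from $R(y)$.

The cost is $O(K|\Delta|)$ per particle and letter. There are $O(nmk)$ particles, so a run takes time
$$O(nmk\cdot|\Sigma|\cdot K|\Delta|)=O(n^{2\omega}|\Sigma|\,m\,|\Delta|).$$
This proves (a).

### 4.3 Grammars

In a *binary multiple context-free grammar of fan-out $d$*, each nonterminal derives tuples of nonempty words, of a fixed arity at most $d$. The start symbol has arity one. Rules have the form $B\to a$ or $B\to\rho(C,C')$. Here $\rho$ builds the components of $B$ by concatenating components of $C$ and $C'$, using each exactly once. The case $d=1$ is Chomsky normal form. We may assume $d\le n$.

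**The circuit.** A *placement* of $B$ is a tuple $P$ of disjoint nonempty intervals of $\{1,\dots,n\}$, one per component. The union gate $[B,P]$ carries the tuples derivable from $B$ with the component lengths prescribed by $P$, each component taken modulo trace equivalence. Its wires are as follows.

- If $P$ is a single position, each rule $B\to a$ gives a wire from a fresh input gate carrying $\{a\}$.
- For each rule $B\to\rho(C,C')$ and each pair of placements $P',P''$ that concatenate to $P$ according to $\rho$, take a fresh product gate with children $[C,P']$ and $[C',P'']$. Connect it to $[B,P]$ by a wire with map $\rho$.

The root is the start symbol placed on $\{1,\dots,n\}$. Descendants of a gate occupy nonempty subsets of its positions, so the children of a product gate are separated.

Order preimages first by rule, then lexicographically by the letter counts of their components. Ideals are determined by letter counts, so this is a total order on the preimages of any element. Declare the least one canonical.

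**Tameness.** A derivation tree has at most $n$ input items, $n-1$ product items and $2n-1$ union items. So we may take $s=4n$.

Each element of a gate's set consists of at most $2d$ traces, attached to intervals determined by the gate. Suppose $\tau=\{(u_i,y_i)\}_i\subseteq\mathcal D(v,x)$. The derivation tree factors the components of $x$ into the components of the $y_i$, on their intervals, and context traces filling the gaps. Keeping this context and replacing each $y_i$ by any $y_i'\in A_{u_i}$ gives an element $x'\in A_v$.

Given $x'$, its factorization at the endpoints of these intervals determines the context and all the $y_i'$. Since $\tau$ is fixed, it also determines $x$. Each item of $\tau$ contributes at most $4d$ cut positions. By Lemma 6, the map $(x,(y_i')_i)\mapsto x'$ is at most $K^{4d|\tau|}$-to-one. Thus (1) holds with $\kappa=K^{4d}$.

When $d=1$, an item occupies one interval or two adjacent intervals. It then contributes at most three cut positions, and $\kappa=K^3$ suffices.

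**Running time for $d=1$.** Given $x$, list its ideals as in §4.2. Run the CYK algorithm on ideals, as in [2]: mark $(B,J,J')$ when $J\subset J'$ and $B$ derives some word of the factor $J'\setminus J$. Terminal rules handle one-event factors. A rule $B\to CC'$ marks $(B,J,J')$ when $(C,J,J'')$ and $(C',J'',J')$ are marked for some $J''$.

Processing factors by increasing length takes time $O(g(nK)^3)$. It finds all preimages of $x$, and hence the canonical one. There are $O(gn^3)$ wires, and $k=O(nK^3)$. A run therefore takes time
$$O(gn^3\cdot nK^3\cdot gn^3K^3)=O(n^{6\omega+1}g^2).$$
This proves (b).

**Running time for general $d$.** A factor of a component of $x$ is specified by that component and two ideals, so there are $n^{O(\omega)}$ factors. Use the same dynamic program, with entries indexed by a nonterminal and a tuple of at most $d$ factors. A rule application involves at most $2d$ factors, so a test takes time $gn^{O(d\omega)}$. There are $gn^{O(d)}$ wires, and $k=n^{O(d\omega)}$. This proves (c).

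### 4.4 DNNF circuits

A DNNF circuit is built from literals by $\vee$ and $\wedge$ gates, where the children of each $\wedge$ use disjoint variables. Eliminate constants and make all $\wedge$ gates binary. Each gate carries its satisfying assignments over its own variables. Literals are input gates, and $\wedge$ gates are product gates.

Suppose a child $u$ of an $\vee$ gate misses some variables of that gate. On that wire, replace $u$ by its product with a fresh input gate carrying all assignments to the missing variables. The resulting circuit $\mathcal C$ has size $O(w)$.

Turn each $\vee$ gate into a union gate whose children are the non-$\vee$ gates reachable from it through $\vee$ gates only. The maps are inclusions. The canonical child is the first one containing the assignment, in a fixed global order. This set circuit has $O(w)$ gates and $O(w^2)$ wires.

No union gate has a union child, so derivation trees have at most $4n$ items. The items of a frontier inside a derivation tree use disjoint variables. Overwriting their fixed assignments by arbitrary assignments from the same gates preserves satisfaction and is injective. So (1) holds with $\kappa=1$, and $k=O(n)$.

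For a particle $y$ at a non-$\vee$ gate, evaluate $\mathcal C$ once on any extension of $y$. Along $\vee$ gates, propagate the least index of a satisfied non-$\vee$ gate. This takes time $O(w)$ and settles all canonicity tests for $y$. There are $O(nw)$ particles, so a run takes time $O(nw^2)$. This proves (d) and completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

We reduce from satisfiability of formulas with $r$ clauses, at most three literals per clause, and at most three occurrences per variable. This problem is NP-hard. By the sparsification lemma [14] and the usual linear-size splitting of variables, rETH gives a constant $\sigma>0$ such that it has no bounded-error algorithm running in time $O(2^{\sigma r})$.

The idea is to build a sumset that is large when local assignments agree, while all inconsistent choices together contribute little.

**Lemma 7.** Given such a formula and an integer $2\le h\le r$, put
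$$\lambda=r/h+\min(h,r/h)\log_2h.$$
In time $\operatorname{poly}(r)\,2^{O(\lambda)}$ one can construct an integer $U\ge1$ and a DFA over $h+1$ pairwise independent letters with the following properties. All accepted words have the same length $n_0$. Their number of traces is at least $U$ if the formula is satisfiable, and at most $U/7$ otherwise.

*Proof.* **Groups.** Split the clauses into $h$ groups of at most $\lceil r/h\rceil$ clauses. Let $V_i$ be the set of variables of group $i$. Call $e=\{i,j\}$, with $i\ne j$, an *edge* if $V_e=V_i\cap V_j$ is nonempty. A variable lies in at most three groups, so
$$\sum_{e\ni i}|V_e|\le2|V_i|=O(r/h).$$
In particular, group $i$ lies in $O(\min(h,r/h))$ edges. Put $b_e=|V_e|+\lceil\log_2(2h)\rceil$. Then $\sum_{e\ni i}b_e=O(\lambda)$.

**An equality gadget.** Put $L_e=40b_e$. Give the assignments $\alpha$ of $V_e$ codewords $c_e(\alpha)\in\{0,1\}^{L_e}$ at pairwise Hamming distance at least $10b_e$. A ball of radius $L_e/4$ has at most $2^{0.82L_e}$ points, so a greedy construction succeeds in time $2^{O(b_e)}$.

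Consider integer vectors with coordinates $(p,\beta)\in\{1,\dots,L_e\}\times\{0,1\}$. Let $P_e(\alpha)$ be the set of $0/1$ vectors supported within the coordinates $(p,c_e(\alpha)_p)$. Let $Q_e(\alpha)$ be the set of $0/1$ vectors supported within the remaining coordinates. Then
$$P_e(\alpha)+Q_e(\alpha)=G_e:=\{0,1\}^{2L_e}.$$

Now let $\alpha\ne\alpha'$. At each position $p$ where their codewords differ, the two coordinates of $P_e(\alpha)+Q_e(\alpha')$ take three joint values instead of four. Hence
$$|P_e(\alpha)+Q_e(\alpha')|\le(3/4)^{10b_e}|G_e|\le16^{-b_e}|G_e|.$$
Let $H_e$ be the union of these sumsets over all $\alpha\ne\alpha'$. There are at most $4^{b_e}$ pairs, so
$$|H_e|\le4^{-b_e}|G_e|\le\frac{|G_e|}{4h^2}.$$

**The sumset.** We use vectors with one block of coordinates per edge. For each assignment $\alpha$ of $V_i$ satisfying group $i$, put into $S_i$ every vector whose $e$-block:

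- lies in $P_e(\alpha|_{V_e})$, if $i$ is the smaller end of $e$;
- lies in $Q_e(\alpha|_{V_e})$, if $i$ is the larger end of $e$;
- is zero, if $i\notin e$.

Then $|S_i|\le2^{O(\lambda)}$. Set $S=S_1+\dots+S_h$ and $U=\prod_e|G_e|$.

If the formula is satisfiable, then $S\supseteq\prod_eG_e$, so $|S|\ge U$.

Otherwise, every choice of satisfying local assignments disagrees on some edge. Every vector of $S$ then has all its blocks in $G_e\cup H_e$, and at least one block in $H_e$. There are at most $h^2/2$ edges, so
$$|S|\le U\Big(\big(1+\tfrac1{4h^2}\big)^{h^2/2}-1\Big)\le U\big(\exp(1/8)-1\big)<U/7.$$

**The automaton.** Let $\phi_i(z)$ be the integer whose base-$3$ digits are the entries of $z$ in the blocks of edges with smaller end $i$. The map $(\phi_1,\dots,\phi_h)$ is linear. It is injective on $S$, because vectors of $S$ have entries in $\{0,1,2\}$. On vectors with such entries, each $\phi_i$ is at most $2^{O(\lambda)}$.

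Choose a sufficiently large common length $\ell=h\,2^{O(\lambda)}$, and define
$$W_i=\Big\{a_1^{\phi_1(z)}\cdots a_h^{\phi_h(z)}\,a_0^{\,\ell-\sum_j\phi_j(z)}:\ z\in S_i\Big\}.$$
Chaining the tries of $W_1,\dots,W_h$ gives a DFA of the required size for $W=W_1\cdots W_h$. Its words have length $n_0=h\ell$. All letters commute, so a trace is determined by its letter counts. The traces of $W$ therefore correspond bijectively to the elements of $S$. $\square$

**Proof of Theorem 2(1).** Fix a concurrent alphabet of width $\omega\ge3$. Apply Lemma 7 with $h=\omega-1$, using $\omega$ pairwise independent letters. For fixed $h$, the construction time, the number of states and the length are all $O(2^{Cr/h})$, with $C$ an absolute constant.

A factor-$2$ estimate is at least $U/2$ in the satisfiable case and at most $2U/7$ otherwise. Since $\omega\le2h$, an algorithm with exponent $c\omega$ would decide satisfiability in time
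$$O\big(2^{Cr/h}+2^{2cCr}\big).$$
This contradicts rETH when $h\ge C/\sigma$ and $c=\sigma/(2C)$. $\square$

**Proof of Theorem 2(2).** Take $h=r$. Then $\lambda=O(\log r)$, so Lemma 7 runs in polynomial time.

Add a letter $\#$ that is dependent on every letter, and replace $W$ by $(W\#)^R$, where $R=(n_0+1)^{\lceil1/\eta\rceil}$. The new DFA has polynomial size. No letter can cross a $\#$, so the number of traces is raised to the power $R$. It is at least $U^R$ in the satisfiable case and at most $U^R/7^R$ otherwise.

The new length $n=R(n_0+1)$ satisfies $n^{1-\eta}\le R$. Since $7^R>(2^R)^2$, an approximation within $2^{n^{1-\eta}}$ distinguishes the two cases. This would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. $\square$

## References

1. A. de Colnet, K. S. Meel, U. Mathur. Counting and sampling traces in regular languages. POPL 2026. arXiv:2512.00314.
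2. A. Bertoni, G. Mauri, N. Sabadini. Membership problems for regular and context-free trace languages. *Information and Computation*, 1989.
3. M. Arenas, L. A. Croquevielle, R. Jayaram, C. Riveros. #NFA admits an FPRAS. *Journal of the ACM*, 2021.
4. K. S. Meel, A. de Colnet. Towards practical FPRAS for #NFA: exploiting the power of dependence. PODS 2025. arXiv:2506.23561.
5. K. S. Meel, U. Mathur, A. de Colnet. Approximate counting for symbolic automata. arXiv:2611.37245.
6. K. S. Meel, A. de Colnet. #CFG and #DNNF admit FPRAS. SODA 2026. arXiv:2406.18224.
7. A. R. Balasubramanian et al. State space estimation for DPOR-based model checkers. arXiv:2512.23996.
8. F. Lindsten et al. Divide-and-conquer with sequential Monte Carlo. *Journal of Computational and Graphical Statistics*, 2017.
9. F. Cérou, P. Del Moral, A. Guyader. A nonasymptotic theorem for unnormalized Feynman–Kac particle models. *Annales de l'IHP, Probabilités et Statistiques*, 2011.
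10. C. Andrieu, A. Doucet, R. Holenstein. Particle Markov chain Monte Carlo methods. *Journal of the Royal Statistical Society B*, 2010.
11. C. Andrieu, A. Lee, M. Vihola. Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. arXiv:1312.6432.
12. A. Göbel, J. Liu, P. Manurangsi, M. Pappik. Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882.
13. V. Diekert, G. Rozenberg (eds.). *The Book of Traces*. World Scientific, 1995.
14. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences*, 2001.
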